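# Optimal transfer of Nash inequalities to functions of the generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a non-negative self-adjoint operator whose semigroup contracts $L^1$, and suppose that $A$ satisfies a Nash inequality with non-decreasing rate $B$. We prove that
$$\|f\|_2^2\,B(\alpha\|f\|_2^2)^\alpha\le (A^\alpha f,f)\qquad(\|f\|_1=1,\ 0<\alpha<1),$$
and that the factor $\alpha$ inside $B$ cannot be increased. More generally, we find the optimal inequality of this form for every Bernstein function of $A$. We then transfer the Nash inequality to $g(A)$ for every non-decreasing function $g$, and determine the rate at which the loss vanishes. The transfer is lossless exactly when $g$ is convex, which answers a question of Bendikov and Maheux.

## 1. Setting and known results

Let $(X,\mu)$ be $\sigma$-finite. Let $A\ge0$ be self-adjoint on real or complex $L^2(\mu)$, and suppose that $T_t=e^{-tA}$ satisfies $\|T_tu\|_1\le\|u\|_1$ on $L^1\cap L^2$. Let $B:(0,\infty)\to[0,\infty)$ be non-decreasing. We call $(A,B)$ a *Nash pair* if
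$$\|u\|_2^2\,B(\|u\|_2^2)\le (Au,u)\qquad(u\in D(A),\ \|u\|_1=1).\tag{N}$$
We assume neither that $T_t$ preserves positivity nor that $B$ is unbounded.

Throughout,
$$f\in L^1\cap L^2,\qquad \|f\|_1=1,\qquad x=\|f\|_2^2,\qquad 0<\varepsilon<1.$$
We write $\nu$ for the spectral measure of $A$ at $f$; its mass is $x$. For Borel $g\ge0$ we set $(g(A)f,f)=\int g\,d\nu\in[0,\infty]$. An inequality holds *universally* if it holds for all Nash pairs and all such $f$.

Bendikov and Maheux [1, Theorem 1.3] state that $xB(x)^\alpha\le(A^\alpha f,f)$. As Schilling and Wang [2] point out, for $0<\alpha<1$ the proof gives $c_1xB(c_2x)^\alpha\le (A^\alpha f,f)$ with some $c_1,c_2\in(0,1)$. The best explicit lower bounds for $(g(A)f,f)$ known to us are these.

| Class of $g$ | Lower bound | Source |
|---|---|---|
| convex, non-decreasing | $x\,g(B(x))$ | [1, Proposition 2.3] |
| $g(s)=\sqrt s$ | $\sqrt{1-\varepsilon^2}\,x\,g(B(\varepsilon x))$ | [1, Theorem 2.1] |
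| Bernstein | $(1-\varepsilon)\,x\,g\big(\frac{\varepsilon}{1-\varepsilon}B(\varepsilon x)\big)$ | Schilling–Wang [2, Theorem 1 and the remark after its proof] |
| Bernstein, with extra assumptions on $g$ and $B$ | $(1-\varepsilon)\,x\,g(B(\varepsilon x))$ | Gentil–Maheux [3, Theorem 1.2] |

Regularly varying $g$ of positive index are treated, for large $x$, in [1, Theorem 2.4]. A weighted version of [1] is in [4]. Rumin [5] derives Nash inequalities from a different hypothesis, namely $L^1\to L^\infty$ bounds on spectral projections. Such bounds need not hold under (N).

Bendikov and Maheux ask which Bernstein functions satisfy the lossless inequality $xg(B(x))\le(g(A)f,f)$. They suspect that $1-e^{-as}$ does not.

## 2. New results

Adding a constant to $g$ adds that constant times $x$ to $(g(A)f,f)$. So we normalise Bernstein functions by $g(0)=0$:
$$g(s)=\beta s+\int_{(0,\infty)}(1-e^{-ts})\,\Pi(dt),\qquad \beta\ge0,\quad \int(1\wedge t)\,\Pi(dt)<\infty.\tag{1}$$

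**Theorem 1.** Let $g$ be as in (1), and suppose that $b=B(\varepsilon x)>0$. Then
$$(g(A)f,f)\ \ge\ x\,\inf_{L\ge b}\Big(1-\varepsilon+\frac{\varepsilon b}{L}\Big)g(L).\tag{2}$$
For every $g,\varepsilon,x,b$, the right side equals the infimum of the left side over all Nash pairs and all $f$ with these data.

**Corollary 2.**

(a) For $0<\alpha<1$, the largest $c$ such that $c\,xB(\varepsilon x)^\alpha\le(A^\alpha f,f)$ holds universally is
$$c_\alpha(\varepsilon)=\begin{cases}1,&\varepsilon\le\alpha,\\[2pt] \big(\frac{\varepsilon}{\alpha}\big)^{\alpha}\big(\frac{1-\varepsilon}{1-\alpha}\big)^{1-\alpha},&\varepsilon>\alpha.\end{cases}$$

(b) For $g\not\equiv0$ as in (1), the inequality $x\,g(B(\varepsilon x))\le(g(A)f,f)$ holds universally if and only if
$$\varepsilon\le\inf_{s>0}\frac{sg'(s)}{g(s)}.$$

(c) For every $g$ as in (1),
$$(1-\varepsilon)\,x\,g\Big(\frac{B(\varepsilon x)}{1-\varepsilon}\Big)\le(g(A)f,f).$$

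For every $\alpha$ and $\varepsilon$, the constant $c_\alpha(\varepsilon)$ is strictly larger than those given by the table. Part (c) improves both Bernstein bounds there. Since $c_\alpha(\varepsilon)\to0$ as $\varepsilon\to1$, no inequality $c\,xB(x)^\alpha\le(A^\alpha f,f)$ with $c>0$ holds universally. Thus the statement of [1, Theorem 1.3] does need a correction, and (a) gives the optimal constants for it.

The papers [2, 3] also contain bounds depending on the whole function $B$, through an ODE and a Legendre transform respectively. For particular $B$ these may be numerically better than (2), and when $sB(s)$ is convex (2) can be deduced from them. In general it cannot. For $B=1_{[r,\infty)}$ and $g(s)=s^\alpha$ both bounds are strictly less than $x$, whereas (2) gives $x$ as soon as $x\ge r/\alpha$.

Next we drop the Bernstein hypothesis. For $0<\theta\le1$, let $c_{\rm mon}(\theta,\varepsilon)$ be the largest $c$ such that
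$$c\,x\,g\big(\theta B(\varepsilon x)\big)\le (g(A)f,f)\tag{3}$$
holds universally for **all non-decreasing** $g:[0,\infty)\to[0,\infty)$. Define $c_{\rm cav}(\varepsilon)$ in the same way, with $\theta=1$ and with $g$ non-decreasing and concave.

**Theorem 3.**

(a) Let $g\ge0$ be non-decreasing. The inequality $xg(B(x))\le(g(A)f,f)$ holds for all Nash pairs and all $f\in D(g(A))$ with $\|f\|_1=1$ if and only if $g$ is convex. In particular, the only Bernstein functions with this property are the affine ones.

(b) For $\varepsilon<1/e$,
$$\frac1{24\log^2(1/\varepsilon)}\ \le\ 1-c_{\rm cav}(\varepsilon)\ \le\ \frac{104}{\log^2(1/\varepsilon)}.$$

(c) For $0<\theta<1$ we have $c_{\rm mon}(\theta,\varepsilon)\ge1-\varepsilon^{1-\theta}$, and
$$1-c_{\rm mon}(\theta,\varepsilon)=\varepsilon^{\sqrt{1-\theta}+o(1)}\qquad(\varepsilon\to0).$$
On the other hand, $c_{\rm mon}(1,\varepsilon)=0$ for every $\varepsilon$.

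The sharp exponent in (c) comes from the following estimate, which uses the whole rate function.

**Theorem 4.** For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that universally, for all $\lambda>0$,
$$\nu([0,\lambda])\le C_\eta\,x\,\exp\left(-\int_0^x\Big(1-\frac{(1+\eta)\lambda}{B(s)}\Big)_+^{1/2}\,\frac{ds}{s}\right).\tag{4}$$
The integrand is taken to be zero where $B(s)=0$.

In the proofs we write $\mathcal E(u)=\|A^{1/2}u\|_2^2$, with value $\infty$ outside the form domain. By homogeneity and the monotonicity of $B$, (N) gives, for $u\in D(A)\cap L^1$ and $r>0$,
$$\|u\|_2^2\ge r\|u\|_1^2\quad\Longrightarrow\quad \mathcal E(u)\ge B(r)\|u\|_2^2.\tag{5}$$
If the inequality on the left is strict, (5) holds for every $u\in L^1\cap L^2$: apply it to $T_tu$ and let $t\to0$.

## 3. Bernstein functions

### Proof of (2)

Put $r=\varepsilon x$ and
$$m(t)=\int e^{-ts}\,d\nu(s)=\|T_{t/2}f\|_2^2.$$
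For $t>0$ we have $T_{t/2}f\in D(A)$, $\|T_{t/2}f\|_1\le1$ and $-m'(t)=\mathcal E(T_{t/2}f)$. By (5), $-m'\ge bm$ as long as $m\ge r$. Since $m(0)=x>r$, there is $t_0$ with
$$0<t_0\le b^{-1}\log(1/\varepsilon),\qquad m(t_0)=r,\qquad -m'(t_0)\ge br.\tag{6}$$

The main point is that the information at this single time gives a linear differential inequality at all times. Set $L=m''(t_0)/(-m'(t_0))$. By Cauchy–Schwarz, $(m')^2\le mm''$, so $L\ge b$.

The function $-m'(t)=\int se^{-ts}d\nu(s)$ is positive and log-convex. Hence $m''/(-m')$ is non-increasing, and
$$(m'+Lm)'=(-m')\Big(\frac{m''}{-m'}-L\Big)$$
is non-negative before $t_0$ and non-positive after it. So $m'+Lm$ is largest at $t_0$. By (6),
$$m'(t)+Lm(t)\le La\quad(t>0),\qquad\text{where } a=r(1-b/L).$$

We now finish as one does for a super-Poincaré inequality [3]. Integration gives $m(t)\le a+(x-a)e^{-Lt}$, that is,
$$\int(1-e^{-ts})\,d\nu(s)\ge(x-a)(1-e^{-tL})\qquad(t>0).\tag{7}$$
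Dividing by $t$ and letting $t\to0$ gives $\int s\,d\nu\ge(x-a)L$. Multiply this by $\beta$ and add the integral of (7) against $\Pi$. The result is
$$\int g\,d\nu\ge(x-a)g(L)=x(1-\varepsilon+\varepsilon b/L)\,g(L).\qquad\square$$

### A two-point example and the optimality of (2)

Let $0<a<x$ and $0\le L_0<L$. Take $X=\{1,2\}$ with $\mu(\{1\})=1/x$ and $\mu(X)=1/a$. The orthogonal projection onto the constants is $Qu=a\int u\,d\mu$. Put
$$A=L_0Q+L(I-Q),\qquad f=x1_{\{1\}}.$$
Then $e^{-tA}$ is $e^{-tL_0}$ times a convex combination of $I$ and $Q$, so it contracts $L^1$. Since $\|Qu\|_2^2\le a\|u\|_1^2$, we obtain a Nash pair with
$$B(s)=\Big(L-\frac{(L-L_0)a}{s}\Big)_+,\qquad \nu=a\delta_{L_0}+(x-a)\delta_L.\tag{8}$$
As $X$ is finite, $B$ may be increased for large $s$ so that it tends to infinity. The example therefore also meets the hypotheses of [1].

Given $L>b$, choose $L_0=0$ and $a=\varepsilon x(1-b/L)$. Then $B(\varepsilon x)=b$ and $(g(A)f,f)=x(1-\varepsilon+\varepsilon b/L)g(L)$. By continuity, the infimum over $L>b$ equals the infimum over $L\ge b$. This proves Theorem 1. $\square$

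### Proof of Corollary 2

All the lower bounds are trivial when $b=B(\varepsilon x)=0$, so let $b>0$.

(a) By Theorem 1, the best constant is
$$\inf_{z\ge1}\big((1-\varepsilon)z^\alpha+\varepsilon z^{\alpha-1}\big).$$
On $(0,\infty)$ this function of $z$ decreases up to $z_*=\frac{\varepsilon(1-\alpha)}{\alpha(1-\varepsilon)}$ and then increases. Also, $z_*\le1$ exactly when $\varepsilon\le\alpha$. Evaluating at $\max(1,z_*)$ gives the formula.

(b) By Theorem 1, the inequality is universal if and only if
$$(1-\varepsilon+\varepsilon b/L)\,g(L)\ge g(b)\qquad\text{for all }L\ge b>0.$$
Differentiating at $L=b$ shows that $bg'(b)\ge\varepsilon g(b)$ is necessary. Conversely, if this holds for all $b$, then $g(L)\ge(L/b)^\varepsilon g(b)$. The weighted AM–GM inequality gives $1-\varepsilon+\varepsilon b/L\ge(b/L)^\varepsilon$, and the claim follows.

(c) Put $b_1=b/(1-\varepsilon)$. If $L\ge b_1$, the expression under the infimum in (2) is at least $(1-\varepsilon)g(b_1)$. If $b\le L\le b_1$, concavity gives $g(L)\ge Lg(b_1)/b_1$. The expression is then at least
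$$\big((1-\varepsilon)L+\varepsilon b\big)\frac{g(b_1)}{b_1}\ge(1-\varepsilon)g(b_1).\qquad\square$$

### Proof of Theorem 3(a)

Sufficiency is the Jensen argument of [1]. Constant $g$ is trivial. Otherwise $D(g(A))\subset D(A)$, and $\int g\,d\nu\ge xg(\mathcal E(f)/x)\ge xg(B(x))$.

For necessity, use (8) with $a=tx$, where $0<t<1$. The lossless inequality becomes
$$g(tL_0+(1-t)L)\le tg(L_0)+(1-t)g(L).$$
Since $0\le L_0<L$ are arbitrary, $g$ is convex. $\square$

## 4. Concave functions

We prove the upper bound in Theorem 3(b), using Chebyshev polynomials in the resolvent. The case $b=B(\varepsilon x)=0$ is trivial. Replacing $A,B,g$ by $A/b$, $B/b$, $g(b\,\cdot)$, we may assume $b=1$.

A non-negative, non-decreasing concave function satisfies $g(s)\ge g(1)\min(s,1)$. It therefore suffices to show
$$\int(1-s)_+\,d\nu(s)\le \frac{104\,x}{\log^2(1/\varepsilon)}.\tag{9}$$

For $u\in D(A)\cap L^1$ we have
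$$\|u\|_2^2-\mathcal E(u)\le\varepsilon x\|u\|_1^2.\tag{10}$$
Indeed, either $\|u\|_2^2\le\varepsilon x\|u\|_1^2$, or the left side is non-positive by (5).

Let $U_j$ be the Chebyshev polynomials of the second kind. For $n\ge1$ put
$$P(s)=\frac4{1+s}-1,\qquad F(s)=\frac{2\,U_{n-1}(P(s))}{n(1+s)}.$$
For $0\le s\le1$ we have $P(s)\ge1$, so $U_{n-1}(P(s))\ge n$ and $F(s)\ge1$. For $s\ge1$ write $P(s)=\cos\vartheta$. Since $1-P(s)^2=8(s-1)/(1+s)^2$,
$$(s-1)F(s)^2=\frac{\sin^2(n\vartheta)}{2n^2}.$$
Thus, for all $s\ge0$,
$$(1-s)_+\le(1-s)F(s)^2+\frac1{2n^2}.$$

The resolvent $(I+A)^{-1}=\int_0^\infty e^{-t}T_t\,dt$ contracts $L^1$, so $\|P(A)\|_{1\to1}\le5$. The recurrence $U_{j+1}(z)=2zU_j(z)-U_{j-1}(z)$ then gives $\|U_j(P(A))\|_{1\to1}\le11^j$. Applying (10) to $u=F(A)f\in D(A)$, we get
$$\int(1-s)_+\,d\nu\le\frac{x}{n^2}\Big(4\cdot121^{\,n-1}\varepsilon+\frac12\Big).$$
Take $n=1+\lfloor\log(1/\varepsilon)/\log121\rfloor$. Then $121^{n-1}\varepsilon\le1$, and (9) follows because $\frac92\log^2 121<104$. $\square$

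## 5. Proof of Theorem 4

We run a Moser iteration on a spectral subspace. It uses a Stroock–Varopoulos inequality, truncation as in [6], and near-extremal functions in the subspace. The last device is in the spirit of the work of Barak et al. [7] on small-set expansion.

For a function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, write $\psi[z]=\psi(|z|)z/|z|$, with $\psi[0]=0$. The first lemma is of a standard type; see [8] for the reduction to two points. We include a proof.

**Lemma 5.** Let $\varphi,\psi$ be non-decreasing Lipschitz functions on $[0,\infty)$ that vanish at $0$ and satisfy $(\psi')^2\le\varphi'$ a.e. Then
$$\mathcal E(\psi[u])\le\operatorname{Re}(Au,\varphi[u])\qquad(u\in D(A)).$$

*Proof.* We first check that for all scalars $z,z'$,
$$|\psi[z]-\psi[z']|^2\le\operatorname{Re}\Big((z-z')\overline{(\varphi[z]-\varphi[z'])}\Big).\tag{11}$$
Let $a=|z|$ and $b=|z'|$, and let $\vartheta$ be the angle between $z$ and $z'$. The two sides are
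$$(\psi(a)-\psi(b))^2+2(1-\cos\vartheta)\psi(a)\psi(b)$$
and
$$(a-b)(\varphi(a)-\varphi(b))+(1-\cos\vartheta)\big(a\varphi(b)+b\varphi(a)\big).$$
Cauchy–Schwarz compares the first terms. It also gives $\psi(a)^2\le a\varphi(a)$ and $\psi(b)^2\le b\varphi(b)$, so AM–GM compares the second terms.

Let $X_1,\dots,X_n$ be disjoint sets of finite measure. Write $(T_t1_{X_i},1_{X_j})=k_{ij}\omega_{ij}$, with $k_{ij}=k_{ji}\ge0$, $|\omega_{ij}|=1$ and $\omega_{ji}=\overline{\omega_{ij}}$. By $L^1$-contractivity, $d_i=\mu(X_i)-\sum_jk_{ij}\ge0$. For $u=\sum z_i1_{X_i}$ and $v=\sum\zeta_i1_{X_i}$,
$$((I-T_t)u,v)=\sum_id_iz_i\overline{\zeta_i}+\frac12\sum_{i,j}k_{ij}(\omega_{ij}z_i-z_j)\overline{(\omega_{ij}\zeta_i-\zeta_j)}.$$
The maps $\varphi[\cdot]$ and $\psi[\cdot]$ commute with multiplication by scalars of modulus one. Applying (11) term by term gives
$$((I-T_t)\psi[u],\psi[u])\le\operatorname{Re}((I-T_t)u,\varphi[u])$$
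for simple $u$. Both maps are Lipschitz, so this extends to all $u\in L^2$. Divide by $t$ and let $t\to0$. $\square$

Fix $\lambda>0$. Let $K$ be the closed $L^2$ unit ball of the range of $1_{[0,\lambda]}(A)$. We may assume $K\ne\{0\}$. For $p\ge2$ put
$$M_p=\sup_{u\in K}\|u\|_p,\qquad \gamma_p=\frac{p^2}{4(p-1)}\ge1.$$

**Lemma 6.** Let $2\le q<p<\infty$ and $\rho>1$. If $M_q<\infty$ and $B(r)>\rho^2\gamma_p\lambda$, then
$$M_p\le p^{1/p}\,(1-\rho^{-1})^{-2/q}\;r^{1/q-1/p}\,M_q.$$

*Proof.* Write $\gamma=\gamma_p$. Fix $N>0$ and define
$$\Psi(a)=a\min(a,N)^{p/2-1},\qquad \varphi(a)=\int_0^a(\Psi')^2,\qquad \Phi(a)=\int_0^a\varphi.$$
For $a\le N$ we have $\varphi(a)=\gamma a^{p-1}$ and $\Phi(a)=\gamma a^p/p$. For $a>N$ we have
$$\varphi(a)=\gamma N^{p-1}+N^{p-2}(a-N)\le\gamma N^{p-2}a.$$
Hence, for all $a\ge0$,
$$\Phi(a)\le a\varphi(a)\le\gamma\Psi(a)^2\le\gamma N^{p-2}a^2.\tag{12}$$

*Choice of a near-extremal function.* Let $J(u)=\int\Phi(|u|)\,d\mu$ and $S=\sup_KJ$. By (12), $0<S<\infty$. Take any $\delta>0$ with $(1+\delta)\rho^2\gamma\lambda\le B(r)$. Choose $u\in K$ with $S\le(1+\delta)J(u)$, and put $w=\Psi[u]\ne0$.

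The function $v=Au/\lambda$ also lies in $K$. Since $z\mapsto\Phi(|z|)$ is convex with gradient $\varphi[z]$,
$$\operatorname{Re}(v-u,\varphi[u])\le J(v)-J(u)\le\delta J(u).$$
Together with (12), this gives
$$\operatorname{Re}(Au,\varphi[u])\le(1+\delta)\gamma\lambda\|w\|_2^2\le\rho^{-2}B(r)\|w\|_2^2.\tag{13}$$

*Truncation.* Put $\tau=\sqrt r\,\|w\|_2$, $\psi=(\Psi-\tau)_+$ and $h=\psi[u]$. Then
$$\mu(h\ne0)=\mu(|w|>\tau)<1/r.$$
So either $h=0$ or $\|h\|_2^2>r\|h\|_1^2$. By (5), Lemma 5 and (13),
$$B(r)\|h\|_2^2\le\mathcal E(h)\le\rho^{-2}B(r)\|w\|_2^2.$$
Thus $\|h\|_2\le\|w\|_2/\rho$. Now $|w-h|=\min(|w|,\tau)$ and $|w|\le|u|^{p/2}$, so
$$(1-\rho^{-1})^2\|w\|_2^2\le\|w-h\|_2^2\le\tau^{2-2q/p}\int|w|^{2q/p}\,d\mu\le\big(r\|w\|_2^2\big)^{1-q/p}M_q^q.$$
Rearranging,
$$\|w\|_2^{2/p}\le(1-\rho^{-1})^{-2/q}\,r^{1/q-1/p}M_q.$$

Finally, for every $u_1\in K$,
$$\int_{\{|u_1|\le N\}}|u_1|^p\,d\mu\le \frac{pS}{\gamma}\le p(1+\delta)\|w\|_2^2.$$
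Combine the last two estimates, let $\delta\to0$, and then let $N\to\infty$. $\square$

*Proof of Theorem 4.* Define $\rho$ by $\rho^3=1+\eta$. For $j\ge0$ put
$$p_j=2\rho^j,\qquad \kappa_j=1-2/p_j=1-\rho^{-j}.$$
For $0\le\kappa<1$ let
$$V(\kappa)=\inf\{s>0:\ (1-\kappa^2)B(s)>(1+\eta)\lambda\}\in[0,\infty].$$
This function is non-decreasing. For $j\ge1$,
$$\gamma_{p_j}=\frac1{1-\kappa_j^2}\le\frac{\rho}{1-\kappa_{j-1}^2}.$$
So every $r>V(\kappa_{j-1})$ satisfies $B(r)>\rho^2\gamma_{p_j}\lambda$.

Starting from $M_2=1$, apply Lemma 6 repeatedly with $(q,p)=(p_{j-1},p_j)$. Whenever $V(\kappa_{n-1})<\infty$, we obtain
$$M_{p_n}^2\le C_\eta\prod_{j=1}^nV(\kappa_{j-1})^{\kappa_j-\kappa_{j-1}},\qquad C_\eta=\prod_{j\ge1}p_j^{2/p_j}(1-\rho^{-1})^{-4/p_{j-1}}.$$
The product defining $C_\eta$ converges because $p_j$ grows geometrically.

By duality and Hölder's inequality,
$$\nu([0,\lambda])=\sup_{u\in K}|(f,u)|^2\le M_{p_n}^2\|f\|_{p_n'}^2\le M_{p_n}^2\,x^{1-\kappa_n}.$$
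Therefore
$$\nu([0,\lambda])\le C_\eta\,x\prod_{j=1}^n\big(V(\kappa_{j-1})/x\big)^{\kappa_j-\kappa_{j-1}},$$
which is also true for $n=0$.

The indices $j\ge1$ with $V(\kappa_{j-1})<x$ form an initial segment. Take $n$ to be its length, or let $n\to\infty$ if it is infinite. Since $\log_+(x/V(\kappa))$ is non-increasing in $\kappa$,
$$\nu([0,\lambda])\le C_\eta\,x\exp\Big(-\int_0^1\log_+\frac{x}{V(\kappa)}\,d\kappa\Big).\tag{14}$$
Lastly,
$$\log_+\frac x{V(\kappa)}=\int_0^x1_{\{(1-\kappa^2)B(s)>(1+\eta)\lambda\}}\,\frac{ds}s,$$
and Tonelli's theorem turns (14) into (4). $\square$

The integral in (14) has the same shape as those in the Davies–Simon and Bakry heat kernel bounds obtained from families of logarithmic Sobolev inequalities [9, Chapter 7]. Here no logarithmic Sobolev inequality is assumed, and $B$ may grow arbitrarily slowly.

## 6. Completion of Theorem 3

### Lower bounds for $c_{\rm mon}$

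Let $0<\theta<1$ and $b=B(\varepsilon x)$. If $b=0$, then (3) holds with $c=1$, so assume $b>0$. For non-decreasing $g\ge0$,
$$(g(A)f,f)\ge g(\theta b)\big(x-\nu([0,\theta b])\big).$$
With $t_0$ as in (6),
$$\nu([0,\theta b])\le e^{\theta bt_0}m(t_0)\le x\,\varepsilon^{1-\theta}.$$
This proves $c_{\rm mon}(\theta,\varepsilon)\ge1-\varepsilon^{1-\theta}$.

Since $B\ge b$ on $[\varepsilon x,x]$, Theorem 4 with $\lambda=\theta b$ also gives
$$1-c_{\rm mon}(\theta,\varepsilon)\le C_\eta\,\varepsilon^{\sqrt{1-(1+\eta)\theta}}\qquad\text{whenever }(1+\eta)\theta<1.\tag{15}$$

### A half-line example

Fix $0<\kappa<1$. On $X=(0,\infty)$ take $d\mu=e^{-2y}dy$, and consider the form
$$\mathcal E(u)=\int_0^\infty|u'|^2\,d\mu+(1-\kappa)|u(0)|^2,\qquad u,u'\in L^2(\mu).$$
This is a Dirichlet form, so its semigroup contracts $L^1$.

Write $u=e^y\psi$ with $\psi\in H^1(0,\infty)$. Then $\|u\|_2^2=\int|\psi|^2dy$, $\|u\|_1=\int|\psi|e^{-y}dy$, and
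$$\mathcal E(u)=\int_0^\infty(|\psi'|^2+|\psi|^2)\,dy-\kappa|\psi(0)|^2.$$
From $\psi(0)=\int_0^\infty(\psi-\psi')e^{-y}dy$ and Cauchy–Schwarz,
$$|\psi(0)|^2\le2\|u\|_1^2+\int_0^\infty|\psi'|^2dy.$$
Hence $\mathcal E(u)\ge\|u\|_2^2-2\|u\|_1^2$, and (N) holds with
$$B(s)=(1-2/s)_+.$$

The function $\psi=e^{-\kappa y}$ satisfies $-\psi''+\psi=(1-\kappa^2)\psi$ and the boundary condition $\psi'(0)=-\kappa\psi(0)$. So $u_0=e^{(1-\kappa)y}$ is an eigenfunction of $A$ with eigenvalue $1-\kappa^2$.

For $Y\ge0$, let $f$ be $u_01_{(Y,\infty)}$, normalised in $L^1$. Direct computation gives
$$x=\frac{(1+\kappa)^2}{2\kappa}e^{2Y},\qquad \frac{|(f,u_0)|^2}{\|f\|_2^2\|u_0\|_2^2}=e^{-2\kappa Y}\ge x^{-\kappa}.$$
Thus for every $x\ge2/\kappa$ there is an admissible $f$ with
$$\nu(\{1-\kappa^2\})\ge x^{1-\kappa}.\tag{16}$$

### Sharpness in (c)

Let $0<\theta\le1$ and $\sqrt{1-\theta}<\kappa<1$. Choose $r\ge2/\kappa$, independent of $\varepsilon$, with $\theta B(r)>1-\kappa^2$. In (3), take $x=r/\varepsilon$ and $g=1_{(1-\kappa^2,\infty)}$. By (16),
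$$1-c_{\rm mon}(\theta,\varepsilon)\ge(\varepsilon/r)^\kappa.\tag{17}$$

For $\theta<1$, take logarithms in (15) and (17) and let $\varepsilon\to0$. Then let $\eta\downarrow0$ and $\kappa\downarrow\sqrt{1-\theta}$. This gives
$$\lim_{\varepsilon\to0}\frac{\log(1-c_{\rm mon}(\theta,\varepsilon))}{\log\varepsilon}=\sqrt{1-\theta}.$$

For $\theta=1$ we may take $r=4/\kappa^2$. The right side of (17) then tends to $1$ as $\kappa\to0$, so $c_{\rm mon}(1,\varepsilon)=0$.

### Sharpness in (b)

Take $\kappa=1/\log(1/\varepsilon)$ and $x=4/(\varepsilon\kappa^2)$. Then $b=B(\varepsilon x)=1-\kappa^2/2$. The concave function $g(s)=\min(s/b,1)$ satisfies $g\le g(b)=1$ and $1-g(1-\kappa^2)\ge\kappa^2/2$. By (16) and the bound $t\log t\ge-1/e$,
$$1-c_{\rm cav}(\varepsilon)\ge\frac{\kappa^2}2\,\varepsilon^\kappa\Big(\frac\kappa2\Big)^{2\kappa}\ge\frac{\kappa^2}2\,e^{-1-4/e}\ge\frac{\kappa^2}{24}.$$
This completes the proof of Theorem 3. $\square$
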